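\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\input xy
\xyoption{all}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Deltaop}{{\bf \Delta}^{op}}
\newcommand{\Thetansp}{\Theta_nSp}
\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathcal D}
\newcommand{\PC}{\mathcal P}
\newcommand{\VCat}{\mathcal V\text{-}Cat}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ho}{\operatorname{Ho}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\colim}{\operatorname{colim}}

\begin{document}

\title[Segal categories and enriched categories]{A short comparison of Segal categories and enriched categories in $\Theta_n$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


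\begin{abstract}
Bergner and Rezk showed that Segal precategories in $\Theta_n$-spaces carry two model structures, both Quillen equivalent to the model category of categories enriched in $\Theta_n$-spaces. We give a short proof of this theorem. It rests on a pairing of the simplices in the nerve of a free category, which yields both the rigidification of Segal categories and the existence of the two model structures.
\end{abstract}

\maketitle

\section{Introduction}

An $(\infty,n+1)$-category should have objects, and an $(\infty,n)$-category of morphisms between any two of them. Once we choose a cartesian model for $(\infty,n)$-categories, such as Rezk's model category $\Thetansp$ \cite{rezktheta}, there are two natural ways to make this idea precise. We can require composition to be strictly associative, and obtain categories enriched in $\Thetansp$. Or we can specify composition only up to homotopy, by a simplicial object which is discrete in degree zero and satisfies the Segal condition, and obtain Segal categories.

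For $n=0$, Bergner proved that the two approaches give the same homotopy theory \cite{thesis}. The general case is the main theorem of Bergner and Rezk in \cite{br}. They construct two model structures on Segal precategories, one of injective and one of projective type, and connect them to enriched categories by Quillen equivalences. Their proof uses model structures with a fixed set of objects, an extension of Badzioch's rigidification theorem for algebraic theories \cite{bad}, the cartesian property of the Segal model structure, and an induction over skeleta.

In this paper we prove the same theorem, stated below as Theorem \ref{main}, with none of these tools. An object of $\Thetansp$ is a presheaf of sets on $\Theta_n \times {\bf \Delta}$. A Segal precategory is therefore a diagram of ordinary simplicial sets, which we call its slices, and both the nerve functor and its left adjoint are computed one slice at a time. If the precategory is built from projective cells, then each slice consists of simplices glued only along their vertices. Such a simplicial set generates a free category. Its inclusion into the nerve of that category is inner anodyne, because the missing simplices can be paired off by splitting the first letter from a word. A bar construction turns this statement about slices into the rigidification theorem.

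The same pairing still works if we replace each vertex by several copies of itself. This extra generality shows that the proposed acyclic fibrations are weak equivalences, which is the one hypothesis of Smith's recognition theorem that does not follow formally from rigidification. We then obtain both model structures by a single argument.

\subsection{Scope of the proof}
Apart from general model category theory, we take two results as given: Rezk's theorem that $\Thetansp$ is cartesian, and the existence of the model structure on enriched categories. Both are also starting points of \cite{br}. We assume no comparison theorem, not even for $n=0$, and no result proved in \cite{br}. The argument applies to any cartesian localization of simplicial presheaves on a small category with a terminal object, provided that the localizing maps have connected sources and targets. It does depend on working with presheaves. We do not discuss the further comparison with $\Theta_{n+1}$-spaces made in \cite{br2}.

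\subsection{Related work}
Lurie proves a comparison theorem for more general enriching categories \cite[\S 2.2, \S 2.3]{lurie2}; see also Simpson's book \cite{simpson}. Lurie writes the mapping objects of the rigidification as colimits over categories of subdivided sequences of objects, compares these colimits with homotopy colimits, and then analyzes the latter. He treats the injective model structure separately. Here that analysis is replaced by Proposition \ref{pairing}. We share with his approach the idea of testing weak equivalences by rigidifying a cofibrant replacement. Other comparisons are given by Haugseng \cite{haugseng}, with enriched $\infty$-categories, and by Moser, Rasekh, and Rovelli \cite{mrr}, through a coherent nerve.

Several of our ingredients have earlier sources. Reduction to degreewise free objects goes back to Dwyer and Kan \cite{dk}, and is central to \cite{bad}. Bergner filters the nerve of a free monoid by word length in \cite[\S 4]{simpmon}. The case of Proposition \ref{pairing} concerning a graph with no duplicated vertices is in \cite[Tag 00J6]{kerodon}, and our pairing is a variant of Brown's collapsing scheme \cite{brown}. Closest in method are Cisinski and Moerdijk \cite[\S 3]{cm} and Bonventre and Pereira \cite[\S 5]{bp}, who rigidify Segal operads using inner anodyne extensions. They study the effect on the nerve of attaching a free cell to a given operad, whereas we only need nerves of free categories. What we add is the form of the pairing with duplicated vertices, and the deduction of the whole theorem from it.

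\subsection{Outline of the paper}
Section 2 lists the general facts that we use, and Section 3 gives the definitions and states the theorem. The pairing is constructed in Section 4 and applied to rigidification in Section 5. We obtain the model structures in Section 6 and the Quillen equivalences in Section 7. Section 8 contains the proof of an elementary fact about coproducts in $\Thetansp$.

\section{Background}

We write $N$ for the nerve functor from categories to simplicial sets and $\tau$ for its left adjoint. The vertex set of $\Delta[p]$ is $\Delta[p]_0$, and the \emph{spine} $G(p) \subseteq \Delta[p]$ is the union of the edges $i-1 \to i$, with $G(0)=\Delta[0]$. A class of maps is \emph{saturated} if it is closed under pushouts, transfinite compositions, and retracts. The \emph{inner anodyne} maps form the saturated class generated by the horn inclusions $\Lambda^j[m] \to \Delta[m]$ with $0<j<m$.

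Let $I$ be a set of maps in a locally presentable category. We write $\cof(I)$ for the saturated class it generates, and call a map $I$-\emph{injective} if it has the right lifting property with respect to $I$. The small object argument factors any map as a relative $I$-cell complex followed by an $I$-injective map, and this factorization is an accessible functor \cite[1.5]{barwick}. We call a class of maps \emph{accessible} if it spans an accessible and accessibly embedded subcategory of the arrow category.

\begin{theorem}[Smith] \cite[1.7, 1.15, 1.19]{beke}, \cite[1.7]{barwick} \label{smith}
In a locally presentable category, let $I$ be a set of maps and $W$ an accessible class of maps. Suppose that
\begin{enumerate}
\item $W$ is closed under retracts and has the two-out-of-three property,
\item every $I$-injective map is in $W$, and
\item $W \cap \cof(I)$ is closed under pushouts and transfinite compositions.
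\end{enumerate}
Then there is a combinatorial model structure with cofibrations $\cof(I)$ and weak equivalences $W$.
\end{theorem}

\begin{prop} \cite[1.10, 1.12]{barwick}, \cite[1.18]{beke} \label{comb}
Let $\mathcal M$ be a combinatorial model category.
\begin{enumerate}
\item The preimage of the weak equivalences of $\mathcal M$ under an accessible functor from a locally presentable category is an accessible class.
\item If $\mathcal M$ has a set of generating cofibrations with cofibrant domains, then it has a set of generating acyclic cofibrations with cofibrant domains.
\end{enumerate}
\end{prop}

Next, consider a simplicial model structure on a category of simplicial presheaves, with the usual enrichment, whose cofibrations are the monomorphisms. All objects are cofibrant, so weak equivalences are preserved by coproducts and by colimits of continuous chains of monomorphisms. The \emph{gluing lemma} holds: a weak equivalence between two spans, each with its left leg a monomorphism, induces a weak equivalence of pushouts \cite[5.2.6]{hovey}. Every simplicial object is Reedy cofibrant by the Eilenberg--Zilber lemma, and its realization is its diagonal. Hence the \emph{realization lemma} holds: a degreewise weak equivalence of simplicial objects induces a weak equivalence of diagonals \cite[VII.3.6]{gj}.

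If such a model structure is combinatorial, then its left Bousfield localization at a set of maps exists and is of the same kind. The new fibrant objects are the local ones, and a local equivalence between them is a weak equivalence in the original sense \cite[A.3.7.3]{htt}, \cite[3.2.13]{hirsch}.

\section{Enriched categories and Segal categories in $\Theta_n$-spaces}

Fix $n \geq 0$ and write $\V=\Thetansp$. This model category is the left Bousfield localization of the injective model structure on simplicial presheaves on $\Theta_n$ at a set of maps $\mathcal T_n$, which we recall in Section \ref{sumsproof}. Its underlying category is that of presheaves of sets on $\D=\Theta_n \times {\bf \Delta}$, a category with a terminal object. We call the constant presheaves \emph{discrete} and identify them with sets. A map in $\V$ is an \emph{objectwise} weak equivalence if it is a weak equivalence of simplicial sets at each object of $\Theta_n$.

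\begin{theorem} \cite[8.1]{rezktheta}
The model category $\V$ is cartesian.
\end{theorem}

Since all objects are cofibrant, finite products preserve weak equivalences. It follows that the functor $[\ast,-]=\Hom_{\Ho(\V)}(\ast,-)$ preserves finite products. The following fact is proved in Section \ref{sumsproof}, independently of the intervening sections.

\begin{prop} \label{sums}
Discrete objects of $\V$ are fibrant. A coproduct of maps in $\V$ is a weak equivalence if and only if each summand is one.
\end{prop}

Let $\VCat$ be the category of small $\V$-enriched categories. Applying $[\ast,-]$ to the mapping objects of such a category $C$ gives an ordinary category $\pi_0C$.

\begin{theorem} \cite[A.3.2.4]{htt}, \cite[1.1]{muro} \label{vcat}
There is a combinatorial model structure on $\VCat$ with the following description. A functor $C \to C'$ is a weak equivalence if it is a weak equivalence on all mapping objects and $\pi_0C \to \pi_0C'$ is an equivalence of categories. It is an acyclic fibration if it is surjective on objects and an acyclic fibration on all mapping objects.
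\end{theorem}

We now turn to simplicial objects in $\V$. For $A$ in $\V$ and a simplicial set $K$, let $A \times K$ be the simplicial object $[p] \mapsto A \times K_p$. Give $\V^{\Deltaop}$ the Reedy model structure, whose weak equivalences we call \emph{levelwise equivalences}. Its cofibrations are the monomorphisms, again by the Eilenberg--Zilber lemma.

\begin{definition}
The \emph{Segal model structure} is the localization of $\V^{\Deltaop}$ at the maps $A \times G(p) \to A \times \Delta[p]$, where $p \geq 2$ and $A$ is represented by an object of $\Theta_n$. Its weak equivalences are the \emph{Segal equivalences}.
\end{definition}

If $Z$ is Reedy fibrant, then the \emph{Segal map}
\[ Z_p \to Z_1 \times_{Z_0} \cdots \times_{Z_0} Z_1 \]
is a map between fibrant objects of $\V$. Applying $\Map(A,-)$ to it gives the map $\Map(A \times \Delta[p],Z) \to \Map(A \times G(p),Z)$. Thus the fibrant objects of the Segal model structure are the Reedy fibrant objects whose Segal maps are weak equivalences, as in \cite[\S 3]{br}. Moreover, $A \times G(p) \to A \times \Delta[p]$ is a Segal equivalence for every $A$ in $\V$.

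\begin{definition}
A \emph{Segal precategory} is an object $X$ of $\V^{\Deltaop}$ with $X_0$ discrete. The elements of $X_0$ are its \emph{objects}. It is a \emph{Segal category} if its Segal maps are weak equivalences in $\V$.
\end{definition}

Segal precategories form a full subcategory $\PC$ of $\V^{\Deltaop}$, closed under limits and colimits. It is equivalent to the category of presheaves of sets on the category obtained from ${\bf \Delta} \times \D$ by inverting the arrows of $\{[0]\} \times \D$. Hence $\PC$ is locally presentable, and its monomorphisms form the class $\cof(I_c)$ for some set $I_c$ \cite[1.2.27]{cisinski}.

Write $X(x_0, \ldots, x_p)$ for the fiber of $X_p \to X_0^{p+1}$ over $(x_0, \ldots, x_p)$, so that $X_p$ is the coproduct of these fibers. By Proposition \ref{sums}, a map in $\PC$ is a levelwise equivalence exactly when it is bijective on objects and a weak equivalence on all fibers. Likewise, $X$ is a Segal category exactly when all the maps
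\[ X(x_0, \ldots, x_p) \to X(x_0,x_1) \times \cdots \times X(x_{p-1},x_p) \]
are weak equivalences. In particular, this property is invariant under levelwise equivalences in $\PC$.

\begin{lemma} \label{whitehead}
A Segal equivalence between Segal categories is a levelwise equivalence.
\end{lemma}

\begin{proof}
Let $X$ be a Segal category. Reedy fibrant replacements are built by induction on degree, and $X_0$ is already fibrant, so we can choose one with $\widehat X_0=X_0$. Then $\widehat X$ is a Reedy fibrant Segal category, hence fibrant in the Segal model structure. A Segal equivalence $X \to Y$ of Segal categories extends to a Segal equivalence $\widehat X \to \widehat Y$ between local objects, which is a levelwise equivalence.
\end{proof}

For a Segal category $X$, the simplicial set $[p] \mapsto \coprod_{x_0, \ldots, x_p}[\ast, X(x_0, \ldots, x_p)]$ is the nerve of a category $\Ho(X)$. A map $f \colon X \to Y$ of Segal categories is a \emph{Dwyer--Kan equivalence} if each $X(x,y) \to Y(fx,fy)$ is a weak equivalence and $\Ho(f)$ is an equivalence of categories. A levelwise equivalence induces an isomorphism on $\Ho$. So levelwise equivalences of Segal categories are Dwyer--Kan equivalences, and if two opposite sides of a commutative square of Segal categories are levelwise equivalences, then either both or neither of the other two sides are Dwyer--Kan equivalences.

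\begin{definition} \label{weq}
A \emph{localization functor} is a functor $L \colon \PC \to \PC$ with values in Segal categories, together with a natural Segal equivalence $X \to LX$. Given such a functor, let $W$ be the class of maps $f$ in $\PC$ for which $Lf$ is a Dwyer--Kan equivalence.
\end{definition}

The weak equivalences of \cite[\S 6]{br} are defined in this way, using a localization functor whose values are also Reedy fibrant. We will see that the choice of $L$ does not matter.

For $A$ in $\V$ and $p \geq 1$, let $A_{[p]}$ be the pushout of $\Delta[p]_0 \leftarrow A \times \Delta[p]_0 \to A \times \Delta[p]$. It is a Segal precategory with objects $0, \ldots, p$, and
\begin{equation} \label{cells}
\Hom(A_{[p]},X)=\coprod_{x_0, \ldots, x_p} \Hom(A, X(x_0, \ldots, x_p)).
\end{equation}
Let $I'_f$ consist of the maps $A_{[p]} \to B_{[p]}$, for $p \geq 1$ and $A \to B$ a generating cofibration of $\V$, and let
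\[ I_f=I'_f \cup \{\varnothing \to \Delta[0]\}. \]
(In \cite{br}, the last map appears as the case $p=0$.) All of these maps are monomorphisms. By \eqref{cells}, a map $f \colon X \to Y$ is $I'_f$-injective exactly when each $X(x_0, \ldots, x_p) \to Y(fx_0, \ldots, fx_p)$ is an acyclic fibration. It is $I_f$-injective when it is also surjective on objects. By a \emph{cell complex} we mean an $I_f$-cell complex.

Finally, the \emph{slice} of an object $X$ of $\V^{\Deltaop}$ at an object $d$ of $\D$ is the simplicial set $X|_d$ given by $[p] \mapsto X_p(d)$. A Segal precategory is a presheaf of simplicial sets on $\D$ with constant vertex set, and a $\V$-category is a presheaf of categories on $\D$ with constant object set. Applying $\tau$ and $N$ at each $d$ therefore gives an adjoint pair
\[ F \colon \PC \rightleftarrows \VCat \colon R, \]
in which $R$ is the enriched nerve. Each $RC$ is a Segal category with $\Ho(RC)=\pi_0C$, so a functor $\phi$ is a weak equivalence in $\VCat$ if and only if $R\phi$ is a Dwyer--Kan equivalence.

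We can now state the theorem of Bergner and Rezk.

\begin{theorem} \cite[\S 6, \S 7]{br} \label{main}
Localization functors exist and all define the same class $W$. Furthermore:
\begin{enumerate}
\item There is a cofibrantly generated model structure $\PC_c$ on $\PC$ with weak equivalences $W$ and cofibrations the monomorphisms.
\item There is a cofibrantly generated model structure $\PC_f$ on $\PC$ with weak equivalences $W$ and cofibrations $\cof(I_f)$.
\item The identity $\PC_f \to \PC_c$ and the functor $F \colon \PC_f \to \VCat$ are left Quillen equivalences.
\end{enumerate}
\end{theorem}

\section{Nerves of free categories}

This section concerns only ordinary simplicial sets.

\begin{definition}
A \emph{bouquet} is a simplicial set $K$ obtained from its vertex set $K_0$ by attaching a family of simplices $\Delta[p_\alpha]$, with $p_\alpha \geq 1$, along arbitrary maps $\Delta[p_\alpha]_0 \to K_0$.
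\end{definition}

For any simplicial set $K$ and function $g \colon S \to K_0$, let $g^*K$ be the simplicial set whose $m$-simplices are the $m$-simplices of $K$ together with a lift to $S$ of each of their $m+1$ vertices.

\begin{prop} \label{pairing}
If $K$ is a bouquet and $g \colon S \to K_0$ is surjective, then the map $g^*K \to g^*N\tau K$ is inner anodyne.
\end{prop}

\begin{proof}
Call the edges in the spines of the attached simplices \emph{letters}. Since $\tau$ preserves colimits and $\tau\Delta[p]$ is free on its spine, $\tau K$ is the free category on the graph of letters. An $m$-simplex of $g^*N\tau K$ is thus a string
\[ y=(s_0,w_1,s_1, \ldots, w_m,s_m), \]
where $s_i \in S$ and $w_i$ is a possibly empty path of letters from $g(s_{i-1})$ to $g(s_i)$. An inner face $d_i$ deletes $s_i$ and concatenates $w_i$ with $w_{i+1}$, and the outer faces delete $(s_0,w_1)$ or $(w_m,s_m)$. The string is degenerate exactly when, for some $i$, the path $w_i$ is empty and $s_{i-1}=s_i$.

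The \emph{word} of $y$ is the path $w_1 \cdots w_m$. A nonconstant map $[m] \to [p_\alpha]$ amounts to a nonempty segment of the spine of $\Delta[p_\alpha]$, cut into $m$ possibly empty pieces. Hence $g^*K$ is identified with the subcomplex of strings whose word is empty or is a segment of one of the spines. In particular, membership in $g^*K$ depends only on the word, and holds for all words of length at most one. Let $M$ be the set of nondegenerate strings not in $g^*K$.

Choose a section $t$ of $g$. For a string with nonempty word, let $j$ be the first index with $w_j$ nonempty. Call the string \emph{split} if $w_j$ is a single letter and $s_j$ is in the image of $t$. Degeneracy operators change neither the word nor the property of being split.

If $y \in M$ is split, then $0<j<m$, because its word has at least two letters. We call $d_jy$ the \emph{partner} of $y$. It is nondegenerate and has the same word as $y$, so it lies in $M$. It is not split, since otherwise $w_{j+1}$ would be empty and $s_{j+1}=s_j$. Conversely, suppose $z \in M$ is not split, and write its first nonempty path as $ew'$, where $e$ is a letter with target $v$. Replacing $ew'$ by $(e,t(v),w')$ gives a split string, which is nondegenerate because $z$ is not split. These constructions are mutually inverse. Thus the split elements of $M$ are paired bijectively with the others.

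Now consider a face $d_iy$ of a split $y \in M$, with $i \neq j$. If $i=0$ and $j=1$, its word is shorter than that of $y$. In every other case it retains the first letter and the element $s_j$ that follows it, so it is split, with smaller dimension and a word that is no longer.

Well-order the split elements of $M$, first by word length, then by dimension, and otherwise arbitrarily. Starting from $g^*K$, adjoin them in this order. We claim inductively that adjoining $y$ adds exactly two nondegenerate simplices, namely $y$ and its partner. Indeed, by the preceding paragraph, for $i \neq j$ the nondegenerate simplex underlying $d_iy$ lies in $g^*K$, or precedes $y$, or is the partner of a simplex that precedes $y$. So the horn $\Lambda^j[m]$ of $y$ is already present. By induction, the nondegenerate simplices $y$ and $d_jy$ are not. Adjoining $y$ is therefore a pushout along the inner horn inclusion $\Lambda^j[m] \to \Delta[m]$, which proves the claim. Every element of $M$ is eventually added.
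\end{proof}

\section{Rigidification of cell complexes}

We first pass from slices to Segal equivalences. The following lemma is a form of \cite[3.5]{jt}; we include its proof.

\begin{lemma} \label{horns}
If $K \to K'$ is inner anodyne, then $A \times K \to A \times K'$ is a Segal equivalence for every $A$ in $\V$.
\end{lemma}

\begin{proof}
Call a map of simplicial sets \emph{good} if its product with $A$ is a Segal equivalence. Good maps have the two-out-of-three property and include the spine inclusions. Good monomorphisms form a saturated class, so it suffices to treat inner horns.

For $\{0,m\} \subseteq T \subsetneq [m]$, let $\Lambda_T \subseteq \Delta[m]$ be the union of the faces $d_i$ with $i \in T$. We show by induction on $m$ that $G(m) \to \Lambda_T$, or equivalently $\Lambda_T \to \Delta[m]$, is good. If $T=\{0,m\}$, then $\Lambda_T$ is the union of two copies of $\Delta[m-1]$ along $\Delta[m-2]$, and $G(m)$ is the corresponding union of spines, so the gluing lemma applies. Adding one element to $T$, while keeping it a proper subset, changes $\Lambda_T$ by a pushout along an inclusion $\Lambda_{T'} \to \Delta[m-1]$ of the same kind. This completes the induction. The inner horns are the cases $T=[m] \setminus \{j\}$.
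\end{proof}

\begin{lemma} \label{slices}
A map $f \colon X \to Y$ in $\V^{\Deltaop}$ is a Segal equivalence if each of its slices is inner anodyne.
\end{lemma}

\begin{proof}
Let $h_d$ be the object of $\V$ represented by an object $d$ of $\D$. The bar construction
\[ B_kX=\coprod_{d_0 \to \cdots \to d_k} h_{d_0} \times X|_{d_k} \]
is a simplicial object in $\V^{\Deltaop}$, augmented over $X$. Evaluated at $[p]$ and $d$, it is the nerve of the category of pairs $(u \colon d \to d',\ x \in X_p(d'))$, and the augmentation sends $(u,x)$ to $u^*x$. This category is the disjoint union, over $x \in X_p(d)$, of categories with initial objects $(\mathrm{id}_d,x)$. So the augmentation is a weak equivalence of simplicial sets for each $p$ and $d$. By the realization lemma for bisimplicial sets, the map from the diagonal $|BX|$ to $X$ is an objectwise weak equivalence in each degree $p$, and hence a Segal equivalence. The same holds for $Y$.

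By Lemma \ref{horns}, each $B_kf$ is a coproduct of Segal equivalences. By the realization lemma in the Segal model structure, $|Bf|$ is a Segal equivalence, and therefore so is $f$.
\end{proof}

For $X$ in $\PC$ and $g \colon S \to X_0$, define $g^*X$ slice by slice. It has object set $S$, and $(g^*X)(s_0, \ldots, s_p)=X(gs_0, \ldots, gs_p)$.

\begin{theorem} \label{rigid}
Let $X$ be a cell complex and $g \colon S \to X_0$ a surjection. Then $g^*X \to g^*RFX$ is a monomorphism and a Segal equivalence. In particular, so is the unit $X \to RFX$.
\end{theorem}

\begin{proof}
On the slice at $d$, a pushout along $A_{[p]} \to B_{[p]}$ attaches one $p$-simplex along its vertices for each element of $B(d) \setminus A(d)$. A pushout along $\varnothing \to \Delta[0]$ adds a vertex. Hence each $X|_d$ is a bouquet. The slice of our map at $d$ is $g^*(X|_d) \to g^*N\tau(X|_d)$, so Proposition \ref{pairing} and Lemma \ref{slices} apply.
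\end{proof}

To apply this theorem to arbitrary precategories, we replace them by cell complexes. The maps in $I'_f$ are bijective on objects. So the small object argument factors any map which is bijective on objects as a relative $I'_f$-cell complex followed by a levelwise equivalence. Applying it to the inclusion $X_0 \to X$ gives an accessible functor $Q \colon \PC \to \PC$ with values in cell complexes, and a natural levelwise equivalence $QX \to X$.

\begin{prop} \label{detect}
Localization functors exist. For any localization functor $L$ and any map $f$ in $\PC$, the map $Lf$ is a Dwyer--Kan equivalence if and only if $FQf$ is a weak equivalence in $\VCat$.
\end{prop}

\begin{proof}
For existence, let $LX$ be the pushout of $X \leftarrow QX \to RFQX$. By Theorem \ref{rigid}, the second map is an acyclic cofibration in the Segal model structure, and hence so is $X \to LX$. By the gluing lemma, $RFQX \to LX$ is a levelwise equivalence, so $LX$ is a Segal category.

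Now let $L$ be any localization functor. The natural maps
\[ LX \longleftarrow LQX \longrightarrow LRFQX \longleftarrow RFQX \]
are Segal equivalences, by Theorem \ref{rigid} and the two-out-of-three property. All four objects are Segal categories, so these maps are levelwise equivalences by Lemma \ref{whitehead}. Thus $Lf$ is a Dwyer--Kan equivalence if and only if $RFQf$ is one.
\end{proof}

In particular, $W$ does not depend on $L$.

\begin{cor} \label{props}
The class $W$ has the following properties.
\begin{enumerate}
\item It is accessible, is closed under retracts, and has the two-out-of-three property.
\item It contains every Segal equivalence in $\PC$.
\item A functor $\phi$ in $\VCat$ is a weak equivalence if and only if $R\phi \in W$.
\item If $X$ and $Y$ are retracts of cell complexes, then the unit $X \to RFX$ is in $W$, and a map $f \colon X \to Y$ is in $W$ if and only if $Ff$ is a weak equivalence.
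\end{enumerate}
\end{cor}

\begin{proof}
By Proposition \ref{detect}, $W$ is the preimage of the weak equivalences of $\VCat$ under the accessible functor $FQ$. With Proposition \ref{comb}(1), this gives (1). If $f$ is a Segal equivalence, then $Lf$ is a levelwise equivalence by Lemma \ref{whitehead}, which gives (2). The same lemma shows that $RC \to LRC$ is a levelwise equivalence, which gives (3). In (4), the units of $X$ and $Y$ are retracts of Segal equivalences by Theorem \ref{rigid}, so they lie in $W$. Hence $f \in W$ if and only if $RFf \in W$, and (3) applies.
\end{proof}

\section{The two model structures}

It remains to check conditions (2) and (3) of Theorem \ref{smith}. For the first of these we use the duplicated vertices.

\begin{lemma} \label{trivfib}
Every $I_f$-injective map $f \colon X \to Y$ is in $W$.
\end{lemma}

\begin{proof}
The map $g=f_0 \colon X_0 \to Y_0$ is surjective. Put $C=FQY$, and let $g^*C$ be the $\V$-category with object set $X_0$ and mapping objects $C(gx,gx')$, so that $R(g^*C)=g^*RC$. Consider the commutative diagram
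\[ \xymatrix{X \ar[r] \ar[d]_f & g^*Y \ar[d] & g^*QY \ar[l] \ar[r] \ar[d] & R(g^*C) \ar[d] \\
Y \ar@{=}[r] & Y & QY \ar[l] \ar[r] & RC.} \]
The horizontal maps in the first two squares are bijective on objects and weak equivalences on all fibers, so they are levelwise equivalences. Those in the last square are Segal equivalences by Theorem \ref{rigid}. The functor $g^*C \to C$ is surjective on objects and an isomorphism on mapping objects, so it is a weak equivalence. Parts (1)--(3) of Corollary \ref{props} now give $f \in W$.
\end{proof}

\begin{lemma} \label{cofs}
The functor $F$ takes maps in $\cof(I_f)$ to cofibrations.
\end{lemma}

\begin{proof}
We have $(RC)(x_0, \ldots, x_p)=\prod_i C(x_{i-1},x_i)$, and products of acyclic fibrations in $\V$ are acyclic fibrations. So $R$ takes acyclic fibrations to $I_f$-injective maps. The claim follows by adjunction.
\end{proof}

\begin{lemma} \label{closure}
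The class of monomorphisms in $W$ is closed under pushouts and transfinite compositions.
\end{lemma}

\begin{proof}
Call a levelwise equivalence $X' \to X$ a \emph{resolution} if $X'$ is a cell complex. Suppose we are given a resolution $X' \to X$ and a monomorphism $i \colon X \to Y$ in $W$. Adjoin to $X'$ the objects of $Y$ that are not in $X$, and factor the resulting map to $Y$ using $I'_f$. We obtain a commutative square
\[ \xymatrix{X' \ar[r]^{i'} \ar[d] & Y' \ar[d] \\ X \ar[r]^i & Y} \]
in which $i'$ is a relative $I_f$-cell complex and $Y' \to Y$ is a resolution. Then $i' \in W$, so $Fi'$ is an acyclic cofibration by Corollary \ref{props}(4) and Lemma \ref{cofs}.

Given a map $X \to Z$, apply this construction with $X'=QX$. The pushout $P'=Y' \amalg_{QX} QZ$ is a cell complex, and by the gluing lemma it is a resolution of $P=Y \amalg_X Z$. The functor $FQZ \to FP'$ is a pushout of $Fi'$, hence a weak equivalence. So $QZ \to P'$ is in $W$ by Corollary \ref{props}(4), and therefore so is $Z \to P$.

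Given a continuous chain of monomorphisms in $W$, choose a resolution of its first term. Extend it to a chain of resolutions, using the construction above at successor stages and colimits at limit stages. These colimits are again resolutions, because colimits of chains of monomorphisms preserve weak equivalences in $\V$. The functor $F$ takes the new chain to a continuous chain of acyclic cofibrations. So the composite of the new chain is in $W$, and hence so is the composite of the original one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1) and (2)]
Let $I$ be either $I_f$ or $I_c$. Then $\cof(I)$ contains $I_f$ and consists of monomorphisms. In Theorem \ref{smith}, accessibility and condition (1) hold by Corollary \ref{props}(1). Every $I$-injective map is $I_f$-injective, so condition (2) follows from Lemma \ref{trivfib}. Condition (3) follows from Lemma \ref{closure}.
\end{proof}

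\section{The Quillen equivalences}

\begin{proof}[Proof of Theorem \ref{main}(3)]
The model structures $\PC_f$ and $\PC_c$ have the same weak equivalences, and every cofibration of the first is a cofibration of the second. So the identity is a left Quillen equivalence.

By Lemma \ref{cofs}, $F$ preserves cofibrations. By \eqref{cells}, any map out of $A_{[p]}$ lifts through an $I_f$-injective map: first lift the objects, and then use that $A$ is cofibrant. Thus the maps in $I_f$ have cofibrant domains. By Proposition \ref{comb}(2), the acyclic cofibrations of $\PC_f$ are generated by acyclic cofibrations between cofibrant objects. Cofibrant objects are retracts of cell complexes, so $F$ takes these generators to acyclic cofibrations by Corollary \ref{props}(4). Hence $F$ is a left Quillen functor.

Finally, let $X$ be cofibrant in $\PC_f$ and let $\phi \colon FX \to C$ be any functor. Its adjoint is the composite
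\[ X \longrightarrow RFX \xrightarrow{\ R\phi\ } RC. \]
The first map is in $W$ by Corollary \ref{props}(4). By Corollary \ref{props}(3), the composite is in $W$ if and only if $\phi$ is a weak equivalence. Therefore $F$ is a left Quillen equivalence.
\end{proof}

\section{Coproducts in $\Thetansp$} \label{sumsproof}

We still have to prove Proposition \ref{sums}, which plays the role of \cite[\S 8]{br}. For $A$ in $\V$, let
\[ \pi A=\colim_{d \in \D^{op}} A(d)=\colim_{c \in \Theta_n^{op}} \pi_0 A(c). \]
The functor $\pi$ is left adjoint to the inclusion of the discrete objects, and it takes objectwise weak equivalences to bijections. Call $A$ \emph{connected} if $\pi A$ is a point. In that case $\Map(A,-)$ preserves coproducts.

\begin{lemma} \label{connected}
The sources and targets of the maps in $\mathcal T_n$ are connected.
\end{lemma}

\begin{proof}
The set $\mathcal T_0$ is empty. For $n \geq 1$, the set $\mathcal T_n$ consists of three kinds of maps \cite{rezktheta}.

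The first kind are the inclusions $G[m](c_1, \ldots, c_m) \to \Theta[m](c_1, \ldots, c_m)$. Here the target is representable, and the source is a chain of representables glued end to end. Both are connected.

The second is the completeness map $T_\#E \to T_\#\Delta[0]$. Here $E$ is a connected simplicial set, and $T_\#$ preserves colimits and representables. So both objects are connected.

The third kind are the suspensions $V[1](A) \to V[1](B)$ of the maps $A \to B$ in $\mathcal T_{n-1}$. By induction, $A$ and $B$ are nonempty. The object $V[1](A)$ has just two vertices, every element of it restricts to one of them, and any element of $A$ gives a cell joining them. So it is connected, as is $V[1](B)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sums}]
We show that a coproduct $Z=\coprod_{s \in S}Z_s$ of fibrant objects is fibrant. Let $A \to B$ be a monomorphism and an objectwise weak equivalence, and consider a map $A \to Z$. Since $\pi A \cong \pi B$, the composite $A \to Z \to S$ extends to $B$. Then $A \to B$ is the coproduct of its fibers $A_s \to B_s$. Each of these is a monomorphism and an objectwise weak equivalence, so each $A_s \to Z_s$ extends to $B_s$. Hence $Z$ is injectively fibrant. It is $\mathcal T_n$-local by Lemma \ref{connected}, because coproducts of weak equivalences of simplicial sets are weak equivalences. Taking each $Z_s$ to be terminal shows that discrete objects are fibrant.

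Coproducts preserve weak equivalences in $\V$, since all objects are cofibrant. Conversely, suppose that $\coprod_s f_s$ is a weak equivalence. After fibrant replacement, we may assume that each $f_s$ is a map between fibrant objects. Then $\coprod_s f_s$ is a weak equivalence between fibrant objects, hence an objectwise weak equivalence. The same is then true of each $f_s$.
\end{proof}

\end{document}
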